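\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumptions A}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cX{\mathcal X}
\def\one{\mathbf 1}
\def\re{\operatorname{Re}}
\newcommand\croc[1]{\left\langle #1\right\rangle}

\title[Lag Times without Detailed Balance]{On the Lag Time of Coagulation-Fragmentation Processes without Detailed Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nucleation in a closed system of volume $V$ in which any two clusters may coagulate and a cluster may break into any number of pieces. The rates do not depend on $V$ and no nucleus size is put into the model. Detailed balance is not assumed, so the invariant distribution is unknown. The saturated state of the mean-field equation is assumed to be linearly stable, and the density exceeds its saturation value by a small amount $\eps$. We show that a critical nucleus of diverging size emerges and that the nucleation time, multiplied by $VJ(\eps)$, converges to a standard exponential variable. The rate $J(\eps)$ is identified, prefactor included. If the volume is not too large, the same limit holds for the lag time, at which any given fraction of the excess mass has condensed. Under detailed balance, $J$ is the rate of classical nucleation theory corrected for cluster-cluster collisions. In general the free energy barrier is replaced by a sum of Cram\'er roots, and the relation used to infer the nucleus size from measured rates is off by an explicit factor. The proofs use an almost harmonic function for the size of one cluster and a Lyapunov function indexed by sets of clusters.
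\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A supersaturated solution of proteins, or a supersaturated vapour, can stay apparently unchanged for a long time and then turn its excess mass into large aggregates. The waiting time, called the \emph{lag time}, changes from one experiment to the next, see Xue et al.~\cite{Xue}. If $\cX_k$ denotes a cluster of $k$ monomers, the reactions studied in this paper are
\begin{equation}\label{chem}
\cX_i+\cX_j\xrightarrow{K(i,j)}\cX_{i+j},\qquad
\cX_k\xrightarrow{F_k(\pi)}\cX_{\pi_1}+\cX_{\pi_2}+\cdots,\quad \pi_1+\pi_2+\cdots=k .
\end{equation}
They take place in a closed volume $V$ with total mass $N$.

\subsection*{The Origin of the Nucleus}
Robert and Sun~\cite{RS} showed that a rare event can produce a lag time which is both long and variable. In their model clusters grow by addition of monomers, a nucleus size $n_c$ is given in advance, and smaller clusters break at a rate $\Phi(N)$ which diverges with $N$. The first nucleation time is then asymptotically exponential, and the lag time has the same order of magnitude.

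Molecular rates do not depend on the size of the sample, however, and the nucleus size should be a consequence of these rates. In classical nucleation theory it results from a competition: small clusters lose mass slightly faster than large ones, while a small supersaturation makes all of them grow. Our goal is to obtain the law of the lag time of~\eqref{chem} from this mechanism, with fixed rates.

\subsection*{Reversible vs Irreversible Dynamics}
The classical theory, which goes back to Becker and D\"oring~\cite{BD}, makes two simplifications. Clusters exchange only one monomer at a time, and detailed balance holds, so that the barrier is a free energy. Detailed balance fails for general fragmentation mechanisms such as those of~\cite{RS}. It also fails as soon as clusters can coagulate but only monomers evaporate. There is then no free energy and no formula for the invariant distribution, which is the starting point of the potential-theoretic approach to metastability~\cite{BdH}. When clusters coagulate, one must also control the crossings of the barrier achieved by merging several rare clusters.

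\subsection*{The Main Results}
The assumptions are listed in Section~\ref{SecModel}. Roughly, a cluster of size $k$ captures or loses mass at a rate of order $k^\alpha$, $\alpha<1$, with a correction of relative order $k^{-\gamma}$ in favour of losses (Kelvin's effect). The mean-field equation has a linearly stable stationary state $c^*$, of density $\rho_s$, in which very large clusters neither grow nor shrink. The density is $N/V=\rho_s+\eps$, with $\eps\downarrow0$.

Before nucleation, the size $k$ of a large cluster jumps by $j\in\mathbb Z$ at a rate close to some $k^\alpha r_\eps(k,j)$. Let $\theta_\eps(k)$ be the Cram\'er root of this walk, the non-trivial solution of $\sum_jr_\eps(k,j)(e^{j\theta}-1)=0$. It changes sign at a size $n_c\sim(q/(v\eps))^{1/\gamma}$. Set
\begin{equation}\label{J}
\Gamma(\eps)=\sum_{k\le n_c}\theta_\eps(k),\qquad
J(\eps)=C_*\sqrt{\frac{\gamma q}{2\pi D\,n_c^{1+\gamma}}}\;e^{-\Gamma(\eps)}.
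\end{equation}
The positive constants $q$, $v$, $D$ and $C_*$ are expressed below in terms of the rates and of $c^*$.

Let $T$ be the first instant when a cluster has size at least $2n_c$. We prove that there is a constant $A_0$ such that, for any $\eta>0$, if
\begin{equation}\label{regime}
\eps\to0\quad\text{and}\quad \eps^{-A_0}\le V\le J(\eps)^{-(1-\eta)},
\end{equation}
then, for the convergence in distribution,
\begin{equation}\label{main}
\lim\, VJ(\eps)\,T=E_1,
\end{equation}
where $E_1$ is exponential with parameter $1$. Let $L_\delta$ be the first instant when clusters of size at least $n_c$ hold a fraction $\delta$ of the excess mass $\eps V$. If in addition $V\le J(\eps)^{-1/A_0}$, then $L_\delta/T\to1$ in probability for every $\delta\in(0,1)$. On the time scale $1/(VJ)$, the condensed fraction thus goes from $0$ to $1$ at a single exponential time. See Theorem~\ref{ThLag}.

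Corollary~\ref{CorCNT} draws two consequences.
\begin{enumerate}
\item Under detailed balance, $J$ is the Becker--D\"oring--Zeldovich rate, in which the capture of a cluster of size $j$ is counted with weight $j^2$.
\item The \emph{nucleation theorem}~\cite{Kash} asserts that $n_c$ is the slope of $-\Gamma$ as a function of the logarithm of the monomer concentration. In general this slope is $\vartheta n_c$ for an explicit $\vartheta$. If monomers attach one at a time and leave $r$ at a time, then $\vartheta=2/(r+1)$.
\end{enumerate}

\medskip\noindent{\bf Remarks}
\begin{enumerate}
\item[(i)] The range~\eqref{regime} allows $T$ to be any positive power of $V$, or as large as $\exp(V^c)$ for small $c$. Its upper end is essentially optimal: if $VJ\ge1$ and $\log V=O(\Gamma)$, then $VJT\to\infty$, by the proof of Lemma~\ref{LemShort}. We do not optimize $A_0$.
\item[(ii)] The assumptions are verified in Proposition~\ref{PropEx} for reversible systems, with no smallness condition, and for a large class of irreversible systems with slow dimerization. The initial state must be in a fixed neighbourhood of $c^*$. For the second class this includes the state with monomers only.
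\item[(iii)] We do not cover breakage into two comparable pieces at a rate bounded from below, which drives the explosive phase in~\cite{RS}. Here the excess mass condenses by growth of supercritical clusters.
\end{enumerate}

\subsection*{Literature}
The rigorous theory of nucleation for cluster models has mostly concerned the Becker--D\"oring reactions. Penrose~\cite{Penrose} constructed long-lived solutions of the deterministic equations, see also Kreer~\cite{Kreer}. Hingant and Yvinec~\cite{HY} obtained an exponential nucleation time for the stochastic model with a fixed monomer concentration, in which clusters are independent. Their survey~\cite{HYs} asks for the stochastic counterpart of the metastable state and of the nucleation rate in a finite system. For first passage times in such systems see~\cite{Yvinec,Eugene}.

For general coagulation and fragmentation, Jeon~\cite{Jeon} proved a law of large numbers and Sun~\cite{Sun} studied condensation under the invariant distribution of reversible models. Without detailed balance, convergence to equilibrium of the mean-field equation is known in some regimes~\cite{FM,BT}. Oscillations can also occur~\cite{PV}, so that stability cannot be taken for granted. We know of no earlier limit theorem for the time to cross a diverging nucleus size in the presence of cluster-cluster coagulation, or in the absence of detailed balance. In physics, cluster-cluster collisions were considered by Katz et al.~\cite{KSR}, and nucleation out of equilibrium is studied in~\cite{CN,CJ}.

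Two of our tools have known antecedents. Approximate harmonic functions for chains with vanishing drift are developed by Denisov et al.~\cite{DKW}. Adding a time integral of the semigroup to a weighted norm is an idea of Gualdani et al.~\cite{GMM}, and polynomial weights are used for the Becker--D\"oring equations by Murray and Pego~\cite{MP}. What we need of these methods is proved below.

\subsection*{Outline of the Paper}
Section~\ref{SecModel} introduces the model. Section~\ref{SecRate} constructs the metastable state and the rate $J$. The exponential law is proved in Section~\ref{SecFirst}, and the lag time is studied in Section~\ref{SecLag}. The appendix proves that the small clusters stay close to the metastable state, and treats the examples.

\section{Stochastic Model}\label{SecModel}
Let $X_k(t)$ be the number of clusters of size $k$ at time $t$, so that $\sum kX_k(t)=N$. We fix $\alpha\in[0,1)$ and $\gamma\in(0,1)$, and put $\beta=1-\gamma$.

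For a sequence $f$ and a weight $\omega$, let $\croc{f,\omega}=\sum f_k\omega(k)$ and $\|f\|_\omega=\croc{|f|,\omega}$. We write $\|f\|_p$ when $\omega(k)=k^p$. The \emph{mass} of $f$ is $\sum kf_k$, and $e_k$ is the $k$th unit vector. The letters $C$ and $c$ denote positive constants independent of $\eps$ and $V$, and $O(k^{-\infty})$ means $O(k^{-p})$ for every $p$.

\subsection*{Growth of Clusters}
Each pair of clusters of sizes $i$ and $j$ merges at rate $K(i,j)/V$, where $K$ is symmetric and non-negative. For $j\le k$ we put $a(k,j)=k^{-\alpha}K(k,j)$.

\subsection*{Fragmentation}
Let $\pi=(\pi_1\ge\pi_2\ge\cdots)$ be a partition of $k$ with at least two parts. A cluster of size $k$ breaks according to $\pi$ at rate $F_k(\pi)$. We call $k-\pi_1$ the \emph{loss}, and $\pi_2,\pi_3,\dots$ the \emph{secondary fragments}. The normalized rate of a loss $j$ is
\[
b(k,j)=k^{-\alpha}\sum_{\pi:\ \pi_1=k-j}F_k(\pi).
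\]
It is convenient to give clusters an identity. In a coagulation the larger cluster \emph{absorbs} the other, ties being broken at random. In a fragmentation the cluster survives as the piece $\pi_1$. In both cases we say that the surviving cluster \emph{leads} the transition. The generator of the process is denoted by $\Omega$.

\subsection*{The Mean-Field Equation}
For sequences $f$ and $y$, define $Q(f,y)$ and $Ff$ by
\begin{align*}
\croc{Q(f,y),\phi}&=\sum_kf_k\sideset{}{'}\sum_{j\le k}K(k,j)y_j\big(\phi(k+j)-\phi(k)-\phi(j)\big),\\
\croc{Ff,\phi}&=\sum_kf_k\sum_\pi F_k(\pi)\Big(\sum_l\phi(\pi_l)-\phi(k)\Big).
\end{align*}
The prime gives weight $1/2$ to the term $j=k$. The mean-field equation is $\dot y=G(y)$, with $G(y)=Q(y,y)+Fy$. We have
\[
G(y)-G(x)=\cA_{y,x}(y-x),\qquad \cA_{y,x}f:=Q(f,y)+Ff+Q(x,f).
\]

\begin{assumption}\
\begin{enumerate}
\item[A-1)] Bounds. For some $\tau_0>0$, $a(k,j)\le C$ and $b(k,j)\le Ce^{-\tau_0j^\beta}$.
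\item[A-2)] Large clusters. For each $j$, as $k\to\infty$, $a(k,j)\to a_j$, $b(k,j)\to b_j$, and
\[
k^{1+\gamma}\big(a(k,j)-a(k{+}1,j)\big)\to\gamma a_j',\qquad
k^{1+\gamma}\big(b(k,j)-b(k{+}1,j)\big)\to\gamma b_j'.
\]
The first of these two expressions is $O(j^C)$ for $j\le k$, and the second is $O(e^{-\tau_0j^\beta})$ for $j\le k/4$.
\item[A-3)] Saturated state. There is $c^*\ge0$ with infinite support such that $G(c^*)=0$, $\sum c_k^*e^{\tau k^\beta}<\infty$ for some $\tau>0$, and
\[
\sum_jj(a_jc_j^*-b_j)=0,\qquad q:=\sum_jj(b_j'-a_j'c_j^*)>0,\qquad D:=\frac12\sum_jj^2(a_jc_j^*+b_j)>0.
\]
Let $\rho_s$ be the mass of $c^*$, $\cA=\cA_{c^*,c^*}$ and $\sigma=q/(\beta D)$. Let $\cE$ be the space of sequences $f$ such that $\sum|f_k|e^{\tau k^\beta}<\infty$ for all $\tau<\sigma$.
\item[A-4)] Stability. If $f\in\cE$ is complex with zero mass, $\cA f=\lambda f$ and $\re\lambda\ge0$, then $f=0$. By Lemma~\ref{LemU} below, there is then a unique $\chi\in\cE$ of mass $1$ with $\cA\chi=0$. We assume that $v:=\sum_jja_j\chi_j>0$.
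\end{enumerate}
\end{assumption}
Condition A-2 gives $a(k,j)=a_j+a_j'k^{-\gamma}+o(k^{-\gamma})$, and similarly for $b$. The condition $v>0$ says that adding mass to the saturated state makes large clusters grow.

\subsection*{Condition for the Initial State}
The density is $N/V=\rho_s+\eps$. We assume that, for some fixed $\tau>0$,
\begin{equation}\tag{I}\label{init}
\|X(0)/V-c^*\|_{30}\le r_0,\qquad \sum_ke^{\tau k}X_k(0)\le CV.
\end{equation}
The radius $r_0>0$ depends only on the rates. It is fixed in the appendix.

\subsection*{Examples}
The Brownian and ballistic kernels,
\[
(i^{1/3}+j^{1/3})(i^{-1/3}+j^{-1/3})\quad\text{and}\quad(i^{1/3}+j^{1/3})^2(1/i+1/j)^{1/2},
\]
satisfy their part of A-1 and A-2, with $\gamma=1/3$ and $\alpha=1/3$, respectively $\alpha=2/3$.

\begin{prop}\label{PropEx}
Let $K$ satisfy its part of A-1 and A-2, with $a_1>0$ and $K(k,1)>0$ for all $k$.
\begin{enumerate}
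\item[(a)] {\sc Reversible systems.} Let $c^*$ be a positive sequence equal to $Ck^{-\nu}e^{-\sigma k^\beta}$ for large $k$, with $\nu\in\mathbb R$ and $\sigma>0$. Let fragmentation be binary, with
\[
F_k(k-j,j)=K(k-j,j)\,c^*_{k-j}c_j^*/c_k^*\quad\text{for }j<k/2,
\]
and half of this value for $j=k/2$. Then Assumptions~A hold.
\item[(b)] {\sc Slow dimerization.} Let $F$ satisfy its part of A-1 and A-2, with $z:=\sum jb_j/a_1>0$ and $q_0:=\sum jb_j'-a_1'z>0$. Assume that there is a polynomially bounded $\phi_0\ge0$ with $\phi_0(1)=0$ and
\begin{equation}\label{sub}
\croc{Q(e_k,ze_1)+Fe_k,\phi_0}\le-1\quad\text{for all }k\ge2.
\end{equation}
If $K(1,1)$ is a small enough positive constant, then Assumptions~A hold, and the state with monomers only satisfies~\eqref{init} for small $\eps$.
\end{enumerate}
\end{prop}
The proof is in the appendix. Condition~\eqref{sub} says that clusters do not multiply in a saturated bath of monomers. Suppose that every cluster of size at least $2$ can break. Then~\eqref{sub} holds if only monomers are detached, in any numbers. For a general mechanism, it holds once the fragmentation rates below some fixed size are multiplied by a large constant.

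For instance, (b) covers Brownian coagulation with slow dimerization and evaporation of monomers at rate $zK(k,1)(1+\kappa_0k^{-1/3})$, for any $z,\kappa_0>0$. This system is irreversible.

\subsection*{Nucleation Times}
The critical size $n_c$ is defined in the next section. For $\delta\in(0,1)$, set
\[
T=\inf\Big\{t:\sum_{k\ge2n_c}X_k(t)\ge1\Big\},\qquad
L_\delta=\inf\Big\{t:\sum_{k\ge n_c}kX_k(t)\ge\delta\eps V\Big\}.
\]

\section{The Nucleation Rate}\label{SecRate}
This section is deterministic. Assumptions~A are in force from now on.

\subsection{The Metastable State}
For a seminorm $U$, let $[f,f']_U=\lim_{t\downarrow0}(U(f+tf')-U(f))/t$. This quantity is sublinear in $f'$ and at most $U(f')$. For $k\le M$ define
\[
L_k^y\phi(M)=\sideset{}{'}\sum_{j\le k}K(k,j)y_j\big(\phi(M+j)-\phi(M)\big)+k^\alpha\sum_jb(k,j)\big(\phi(M-j)-\phi(M)\big),
\]
and $L^y\phi(k)=L_k^y\phi(k)$. Thus $L^y$ generates the size of one cluster in the environment $y$. The operator $L_k^y$ describes the effect of this cluster on the mass $M$ of a set containing it.

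Let $y\ge0$ and let $\omega>0$ be non-decreasing. Keep the loss terms of the leading cluster in $\cA_{y,x}$, and bound every other term by its modulus. This gives
\begin{gather}
[f,\cA_{y,x}f]_\omega\le\sum_k|f_k|\big(L^y\omega(k)+E\omega(k)\big),\label{kato}\\
E\omega(k)=\sum_{j\le k}K(k,j)y_j\omega(j)+k^\alpha\sum_jb(k,j)\,j\,\omega\big(j\wedge\lfloor k/2\rfloor\big)+3\sum_{i\ge k}K(i,k)|x_i|\omega(i+k).\notag
\end{gather}
We will also use the inequality, valid for $\Lambda>0$,
\begin{equation}\label{cap}
L^y(\omega\wedge\Lambda)(k)\le\one_{\{\omega(k)<\Lambda\}}L^y\omega(k).
\end{equation}
By A-2 and A-3, the jumps of $L^{c^*}$ from $k$ have drift $-qk^{\alpha-\gamma}(1+o(1))$ and second moment $2Dk^\alpha(1+o(1))$. Hence $L^{c^*}k^p\le C-ck^{p-2}$. For $p\ge4$, $y\ge0$ and $\|x\|_{p+1}\le\|c^*\|_{p+1}+1$, we deduce from~\eqref{kato} that
\begin{equation}\label{poly}
[f,\cA_{y,x}f]_p\le-c\|f\|_{p-2}+C(1+\|y\|_p)\|f\|_1+C\|y-c^*\|_1\|f\|_p.
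\end{equation}
Note also that $\|Q(f,y)\|_p\le C\|f\|_{p+1}\|y\|_0$ and $\|Ff\|_p\le C\|f\|_{p+1}$ for $p\ge1$.

\begin{lemma}\label{LemReg}
The state $c^*$ is in $\cE$. If $\|f\|_3<\infty$, $\re\lambda\ge0$ and $(\lambda-\cA)f\in\cE$, then $f\in\cE$.
\end{lemma}
\begin{proof}
Let $\tau_*$ be the supremum of the admissible $\tau$ in A-3. Take $\omega(k)=e^{\tau k^\beta}$ with $\tau<\sigma$ and $\beta\tau<\tau_*$. For $j\le k$ we have $\omega(k+j)\le\omega(k)e^{\beta\tau j^\beta}$. So the jumps larger than $k^{\gamma/2}$ contribute $O(k^{-\infty})\omega(k)$ to $L^{c^*}\omega(k)$. A Taylor expansion for the other jumps gives, for large $k$,
\begin{equation}\label{weib}
L^{c^*}\omega(k)=\beta\tau\big(\beta\tau D-q+o(1)\big)k^{\alpha-2\gamma}\omega(k)\le-ck^{-2}\omega(k).
\end{equation}
Put $\varsigma=\max(\beta,2^{-\beta})<1$. Test $G(c^*)=0$ against $\omega\wedge\Lambda$, drop the terms $-\phi(j)$ and use~\eqref{cap}. Secondary fragments contribute at most $C\sum c_k^*k\,e^{\varsigma\tau k^\beta}$, which is finite if $\varsigma\tau<\tau_*$. Letting $\Lambda\to\infty$, we get $\sum c_k^*k^{-2}\omega(k)<\infty$. Thus $\tau_*\ge\min(\sigma,\tau_*/\varsigma)$, and so $\tau_*\ge\sigma$.

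For the second assertion, start from $0\le[f,\lambda f]_{\omega\wedge\Lambda}$ and use~\eqref{kato}, \eqref{cap} and~\eqref{weib}. This shows that $\sum|f_k|k^{-2}\omega(k)$ is finite whenever $\sum|f_k|E\omega(k)$ is. Now $E\omega(k)\le Ck$ if $\tau$ is small, and $E\omega(k)\le Cke^{\varsigma\tau k^\beta}$ for every $\tau<\sigma$. The same iteration applies.
\end{proof}

Let $P_Rf=f\one_{\{k\le R\}}+e_1\sum_{k>R}kf_k$. This projection preserves mass and does not increase $\|\cdot\|_p$ for $p\ge1$.

\begin{lemma}\label{LemU}
The operator $\cA$ is onto the zero-mass subspace of $\cE$ and one-to-one on it: for $f'\in\cE$ of zero mass, $\cA f=f'$ has a unique solution $f\in\cE$ of zero mass. For every $\iota>0$ there are $R$ and a seminorm $U\le C\|\cdot\|_1$ on zero-mass sequences such that $U=U\circ P_R$ and
\[
[f,\cA f]_U\le-\|f\|_1+\iota\|f\|_{26}.
\]
\end{lemma}
\begin{proof}
Let $H_R$ be the space of complex zero-mass vectors supported in $[1,R]$, and $\cA_R=P_R\cA$ on $H_R$. We claim that, for large $R$,
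\begin{equation}\label{resolv}
\|f\|_4\le C\|(\lambda-\cA_R)f\|_6\qquad(f\in H_R,\ \re\lambda\ge0).
\end{equation}
Since $[f,\cA_Rf]_6\le[f,\cA f]_6$, Relation~\eqref{poly} gives $c\|f\|_4\le C\|f\|_1+\|(\lambda-\cA_R)f\|_6$. If the claim fails, then along a sequence $R\to\infty$ there are $\lambda_R$ and $f_R$ with $\|f_R\|_4=1$ and $\|(\lambda_R-\cA_R)f_R\|_6\to0$. Hence $\|f_R\|_1\ge c$, and $\lambda_R$ is bounded. A subsequence of $(f_R)$ converges in $\|\cdot\|_3$ to a non-zero eigenvector of $\cA$ with zero mass. By Lemma~\ref{LemReg} this contradicts A-4.

For the first assertion, solve $\cA_Rf_R=P_Rf'$ and pass to the limit in the same way. Uniqueness follows from A-4.

Let $|\cdot|$ be the Euclidean norm of $H_R$. By~\eqref{resolv}, the resolvent of $\cA_R$ has norm at most $CR^7$ on the closed right half-plane. The norm of $\cA_R$ is at most $CR^3$. By Plancherel's identity, for large $R$,
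\[
u(f):=\Big(\int_0^\infty|e^{t\cA_R}f|^2dt\Big)^{1/2}\le R^9|f|.
\]
Therefore $[f,\cA_Rf]_u=-|f|^2/(2u(f))\le-|f|/(2R^9)$. Put $U=2R^{11}u\circ P_R$, so that $U\le2R^{20}\|\cdot\|_1$. Then
\[
[f,\cA f]_U\le-\|P_Rf\|_1+2R^{20}\|\cA(f-P_Rf)\|_1\le-\|f\|_1+CR^{-4}\|f\|_{26}.\qedhere
\]
\end{proof}

Since $\cA e_1\in\cE$ has zero mass, the vector $\chi$ of A-4 exists. Put $\chi^1=\chi$. For $i\ge2$, let $\chi^i\in\cE$ be the zero-mass solution of $\cA\chi^i=-\sum_{l=1}^{i-1}Q(\chi^l,\chi^{i-l})$. Fix an integer $d\ge1/\gamma$. The \emph{metastable state} is
\[
c^\eps=c^*+\sum_{i=1}^d\eps^i\chi^i.
\]
It has mass $\rho_s+\eps$, it is bounded in each norm of $\cE$, and $\|G(c^\eps)\|_p=O(\eps^{d+1})$ for every $p$. Its coordinates need not all be non-negative, and we never use their sign.

\subsection{The Critical Size}
For $1\le j\le k^{\gamma/2}$, put $r_\eps(k,j)=a(k,j)c_j^\eps$ and $r_\eps(k,-j)=b(k,j)$. Define
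\[
H_\eps(k,\theta)=\sum_{0<|j|\le k^{\gamma/2}}r_\eps(k,j)\,\frac{e^{j\theta}-1}{e^\theta-1},\qquad|\theta|\le k^{-\gamma/2},
\]
extended by continuity at $\theta=0$. By A-2, A-3 and dominated convergence, as $k\to\infty$ and $\eps\to0$,
\begin{equation}\label{drift}
H_\eps(k,0)=v\eps-qk^{-\gamma}+o(\eps+k^{-\gamma}).
\end{equation}
In the same way, uniformly in the domain $0\le v\eps\le2qk^{-\gamma}$,
\[
\partial_\theta H=D+O(|\theta|+k^{-\gamma}),\quad\partial_\eps H=v+o(1),\quad H_\eps(k{+}1,\theta)-H_\eps(k,\theta)\sim\gamma qk^{-1-\gamma}.
\]
So there is $k_0$ such that, for $k\ge k_0$ in this domain, $H_\eps(k,\cdot)$ has a unique root $\theta_\eps(k)$. It is decreasing in $k$ and in $\eps$, and
\begin{equation}\label{theta}
\theta_\eps(k)=\frac{qk^{-\gamma}-v\eps}D+o(k^{-\gamma}),\quad
\theta_\eps(k)-\theta_\eps(k{+}1)\sim\frac{\gamma q}{D}k^{-1-\gamma},\quad
\partial_\eps\theta_\eps(k)\to-\frac vD.
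\end{equation}
We put $\theta_\eps(k)=0$ for $k<k_0$. The \emph{critical size} $n_c$ is the largest $k$ in the domain with $\theta_\eps(k)\ge0$. Then, with $\Gamma$ as in~\eqref{J},
\[
n_c\sim\Big(\frac q{v\eps}\Big)^{1/\gamma},\qquad\Gamma(\eps)\sim\gamma\sigma n_c^\beta.
\]
The width of the barrier, and a level just beyond it, are
\[
w=\Big(\frac{Dn_c^{1+\gamma}}{\gamma q}\Big)^{1/2},\qquad n=n_c+\big\lceil w\sqrt{\log n_c}\,\big\rceil\sim n_c.
\]
For $\eps=0$ we set $n=\infty$.

\subsection{Almost Harmonic Functions}
Write $\theta(k)=\theta_\eps(k\wedge n)$ and $g(k)=\exp\sum_{i<k}\theta(i)$. Call a function $m$ on $[1,\infty)$ \emph{admissible} if $|m(u)|+u|m'(u)|+u^2|m''(u)|$ is bounded, and put
\[
h^m(k)=m(1)+\sum_{i<k}m(i)g(i).
\]
Let $h$ and $h_\pm$ correspond to $m=1$ and $m(u)=1\pm u^{-\gamma/2}$. Then $h\le h_+\le2h$. Put
\[
\varpi(k)=k^{\alpha-1-\gamma/2}g(k),
\]
and fix $\tau_1\in(\beta\sigma,\sigma)$. The following estimates are uniform for small $\eps$:
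\begin{gather}
h_\infty:=\lim_kh(k)\sim\sqrt{2\pi}\,w\,e^{\Gamma},\qquad h(n)\sim h_\infty\qquad(\eps\downarrow0),\label{h1}\\
h(k)\le Ck^2g(k)\quad\text{and}\quad ck^\beta\le\log h_+(k)\le Ck^\beta\qquad(k\le n),\label{h2}\\
h_+(M+j)-h_+(M)\le Cg(M)e^{\tau_1j^\beta}\le Ch_+(M)e^{\tau_1j^\beta}\qquad(j\le M),\label{h3}\\
h_+(M+j)\le e^{Cj^\beta}h_+(M)\qquad(\text{all }M,j).\label{h4}
\end{gather}
Indeed, $\log g$ is concave beyond $k_0$. By~\eqref{theta}, $g(n_c+i)=\exp(\Gamma-(1+o(1))i^2/(2w^2)+o(1))$ for $|i|\le n-n_c$. This gives~\eqref{h1}, and also $g(n)\ge e^\Gamma/n$. Since $g$ is non-decreasing up to $n_c$, we get~\eqref{h2}. Finally, for any $\tau>q/D=\beta\sigma$ we have $\theta(i)\le\tau i^{-\gamma}$ for large $i$. This gives~\eqref{h3} and~\eqref{h4}.

By~\eqref{h2}, $\varpi(k)\ge ck^{-4}h_+(k)$ for $k\le n$.

\begin{lemma}\label{LemH}
Let $0\le\eps'\le\eps$ be small, and let $y$ satisfy
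\begin{equation}\label{close}
\sum_j|y_j-c_j^{\eps'}|e^{\tau_1j^\beta}\le Cn^{-30}
\end{equation}
(so $y=c^*$ if $\eps=0$). There is a constant $R_0$ such that the following holds for $k\le n$.
\begin{enumerate}
\item[(i)] If $k\ge R_0$, then $L^yh_+(k)\le-c\varpi(k)$, and $L_k^yh_+(M)\le0$ for $k\le M\le n^2$. When $\eps=0$, only $M=k$ is considered.
\item[(ii)] If $\eps'=\eps$ and $m$ is admissible, then $L^yh^m(k)=k^\alpha g(k)\big(Dm'(k)+O(k^{-1-\gamma})\big)$. The constant depends on $m$ only through its admissibility bound.
\item[(iii)] For each fixed $s\in(0,1]$,
\[
\sum_{j\le k}K(k,j)|y_j|h(j)^s+k^\alpha\sum_jb(k,j)\,j\,h(j)^s\le Ck^{-10}h(k)^s.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ be large. For $|l|\le k^{\gamma/2}$, Relation~\eqref{theta} gives
\[
m(M+l)g(M+l)=g(M)e^{l\theta(M)}\big(m(M)+lm'(M)+O(l^2M^{-1-\gamma})\big).
\]
Sum over $0\le l<j$, or over $j\le l<0$ with a minus sign. In both cases the sum of $e^{l\theta}$ is $(e^{j\theta}-1)/(e^\theta-1)$, and the sum of $le^{l\theta}$ is its derivative in $\theta$. So, for $y=c^{\eps'}$, the jumps $|j|\le k^{\gamma/2}$ contribute to $L_k^yh^m(M)$ the amount
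\begin{equation}\label{wkb}
k^\alpha g(M)\Big[m(M)H_{\eps'}(k,\theta(M))+\big(D+O(k^{-\gamma})\big)m'(M)+O(M^{-1-\gamma})\Big].
\end{equation}
By~\eqref{h3}, the larger upward jumps and the replacement of $c^{\eps'}$ by $y$ add $k^\alpha g(M)(O(k^{-\infty})+O(n^{-30}))$. The larger downward jumps contribute a non-positive amount for $h_+$. For $M=k$ they contribute $O(k^{-\infty})g(k)$, by~\eqref{h2}. Since $H_\eps(k,\theta(k))=0$, this proves (ii).

For (i), we have $\theta_{\eps'}(k)\ge\theta(k)\ge\theta(M)$. So for $h_+$ the bracket in~\eqref{wkb} is at most
\[
-c\big(\theta(k)-\theta(M)+M^{-1-\gamma/2}\big)\le-ck^{-3}.
\]
For the last inequality use the first difference if $k<\min(M,n)$, and the power of $M$ if $k=M$ or $k=n$. This margin absorbs the other terms.

For (iii), split the sums at $j=\sqrt k$. Below this value $h(j)/h(k)=O(k^{-\infty})$, by~\eqref{h2}. Above it $h(j)\le h(k)$, and the tails of $b$ and $y$ are $O(k^{-\infty})+O(n^{-30})$.
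\end{proof}

The prefactor is determined by the saturated state. In the next statement $g$ and $h$ are taken at $\eps=0$, and $\cR\phi(k)=\croc{Q(e_k,c^*)+Fe_k,\phi}$.

\begin{prop}[The Prefactor]\label{PropC}
The series $C_*=\sum_kc_k^*\,\cR h(k)$ converges absolutely, and
\[
C_*=\lim_{R\to\infty}\frac DR\sum_{k\le R}k^\alpha c_k^*\exp\Big(\sum_{i<k}\theta_0(i)\Big)>0.
\]
\end{prop}
\begin{proof}
Stationarity means that $\sum c_k^*\cR\phi(k)=0$ for bounded $\phi$. Take $\phi=h_+\wedge\Lambda$. Secondary fragments contribute at most $C\sum c_k^*k\,h_+(\lfloor k/2\rfloor)$. This is finite, because $\log h_+(k)\sim\sigma k^\beta$ and $c^*\in\cE$. By~\eqref{cap} and Lemma~\ref{LemH}(i), letting $\Lambda\to\infty$ gives
\begin{equation}\label{occ0}
\sum_kc_k^*\varpi(k)<\infty.
\end{equation}
By Lemma~\ref{LemH}(ii) and (iii),
\begin{equation}\label{Rh}
\cR h^m(k)=k^\alpha g(k)\big(Dm'(k)+O(k^{-1-\gamma})\big).
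\end{equation}
In particular the series converges absolutely.

Let $\psi$ be smooth with compact support in $[0,\infty)$, and $m=\psi(\cdot/R)$. Then $h^m$ is bounded, and $\cR h^m(k)\to\psi(0)\cR h(k)$ for each $k$ as $R\to\infty$. By~\eqref{occ0}, \eqref{Rh} and dominated convergence,
\[
-\frac DR\sum_kk^\alpha c_k^*g(k)\psi'(k/R)\longrightarrow\psi(0)C_*.
\]
Approximating $\one_{[0,1]}$ from above and below by functions $-\psi'$ gives the limit formula.

Now take $m(u)=u^{-\gamma/2}\psi(u/R)$ with $\psi(0)=1$. Then $|\cR h^m|\le C\varpi$, and in the limit we get $\sum c_k^*\cR h_-(k)=C_*$. The function $\phi=(h_--h_-(r))^+$ differs from $h_-$ by a bounded function, so $C_*=\sum c_k^*\cR\phi(k)$. For $k\le r$, clearly $\cR\phi(k)\ge0$. For $k>r$ we have $L^{c^*}\phi(k)\ge L^{c^*}h_-(k)$. By Lemma~\ref{LemH}(ii) and (iii), it follows that $\cR\phi(k)\ge c\varpi(k)$ if $r$ is large. As $c^*$ has infinite support, $C_*>0$.
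\end{proof}

The rate $J$ of~\eqref{J} is now defined, and $J\sim C_*/h_\infty$ by~\eqref{h1}. Changing $k_0$ multiplies $J$ by $1+o(1)$. Increasing $d$ changes $\theta_\eps$ by $O(\eps^{d+1})$, hence $\Gamma$ by $O(\eps)$ and $n_c$ by $O(1)$. The proofs below are insensitive to bounded changes of the thresholds defining $T$ and $L_\delta$. We may therefore take $d$ as large as we wish.

\begin{corollary}\label{CorCNT}\
\begin{enumerate}
\item In the reversible case of Proposition~\ref{PropEx}(a), let $\mu=\mu(\eps)$ be the formal power series solving $\sum kc_k^*e^{k\mu}=\rho_s+\eps$, truncated at order $d$. Then
\[
J(\eps)\sim\frac1{\sqrt{2\pi}\,w}\Big(\sum_{j\le n_c}j^2K(n_c,j)c_j^*\Big)\,c_{n_c}^*e^{\mu n_c}.
\]
\item In general, if $\chi_1\ne0$, then outside a null set of values of $\eps$,
\[
-\frac{d\Gamma}{d\log c_1^\eps}\sim\vartheta\,n_c,\qquad\vartheta=\frac{v\,c_1^*}{D\chi_1}.
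\]
In the reversible case $\vartheta=1$. If $K(i,j)=0$ for $i,j\ge2$, then $\vartheta=2\sum jb_j/\sum j(j+1)b_j$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the reversible case, uniqueness of the $\chi^i$ shows that $c^\eps$ is the Taylor polynomial of $(c_k^*e^{k\mu})$. Put $t_k=\beta\sigma k^{-\gamma}+(\nu-\alpha)/k$. For $j\le k^{\gamma/2}$,
\[
b(k,j)=c_j^*\big(a(k,j)e^{jt_k}+O(j^Ck^{-1-\gamma})\big).
\]
The expression $e^{j\mu}(e^{j\theta}-1)+e^{jt_k}(e^{-j\theta}-1)$ vanishes at $\theta=t_k-\mu$. Hence $\theta_\eps(k)=t_k-\mu+O(k^{-1-\gamma}+\eps^{d+1})$. By dominated convergence, $\Gamma=\sum_{k\le n_c}\theta_0(k)-\mu n_c+o(1)$. Moreover $Dk^\alpha c_k^*\exp\sum_{i<k}\theta_0(i)$ converges, necessarily to $C_*$. Since $D=\sum j^2a_jc_j^*$ here, (1) follows.

The function $\Gamma=\sum\theta_\eps(k)^+$ is locally Lipschitz, and~\eqref{theta} gives $\Gamma'\sim-vn_c/D$. This proves the formula in (2). In the reversible case $\chi_k$ is proportional to $kc_k^*$, so $\vartheta=1$. When only monomers attach, $v=a_1\chi_1$, $a_1c_1^*=\sum jb_j$ and $2D=\sum j(j+1)b_j$.
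\end{proof}

\section{The First Instant of Nucleation}\label{SecFirst}
We assume~\eqref{regime} and~\eqref{init}, and study the first instant $T_n$ when a cluster has size greater than $n$. The strategy is as follows.
\begin{enumerate}
\item After a short time, the concentrations stay extremely close to $c^\eps$. See Lemma~\ref{LemShort} and Proposition~\ref{PropVap}.
\item This says nothing about the rare clusters which cross the barrier. They are controlled by a sum over sets of clusters, in which each set is weighted as one cluster having its total mass. See Proposition~\ref{PropW}.
\item With these estimates, the product of the factors $1-h(k)/h_\infty$ over all clusters is an approximate eigenfunction of $\Omega$. This gives Theorem~\ref{ThFirst}.
\end{enumerate}
We write w.h.p.\ for ``with probability tending to $1$''. Note that $\log V\le Cn^\beta$. Also, $V$ exceeds any prescribed power of $n$ if $A_0$ is large. The constant $A_0$ is chosen after all the others.

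The losses larger than $V^{1/10}$ have total rate at most $CV\exp(-cV^{\beta/10})$. So w.h.p.\ none occurs before time $e^n$, and we suppress them. This affects only clusters larger than $n$.

\begin{lemma}[Short Times]\label{LemShort}
Let $\lambda_0=n^{-\gamma/2}$ and $t_0=n^{\gamma(1-\alpha)/4}$. W.h.p., for all $t\le t_0$,
\[
\sum_ke^{\lambda_0k/2}X_k(t)\le nV.
\]
In particular all clusters then have size $O(n^{\beta+\gamma/2})=o(n)$.
\end{lemma}
\begin{proof}
Let $\lambda$ decrease linearly from $\lambda_0$ to $\lambda_0/2$ on $[0,t_0]$. Put $u(k)=e^{\lambda k}-1$ and $\xi_0=1/(V\lambda_0)\le1$. Let $\Pi=\prod_i(1+\xi_0u(k_i))$, where the $k_i$ are the sizes of the clusters. By~\eqref{init}, $\Pi(0)\le C$. We have
\[
1+\xi_0u(k+j)-(1+\xi_0u(k))(1+\xi_0u(j))=\xi_0(1-\xi_0)u(k)u(j)\ge0.
\]
So fragmentation does not increase $\Pi$. Put $p_i=\xi_0u(k_i)/(1+\xi_0u(k_i))$, so that $\sum p_i\le\log\Pi$. A coagulation of $i$ and $j$ increases $\Pi$ by at most $\Pi p_ip_j/\xi_0$. Hence
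\[
\Omega\Pi\le C\lambda_0\Pi\log\Pi\sum_ip_ik_i^\alpha.
\]
Since $k/(1-e^{-\lambda k})\ge\max(k,1/\lambda_0)\ge k^\alpha\lambda_0^{\alpha-1}=k^\alpha t_0^2$, we also have
\[
\partial_t\Pi\le-\tfrac12\lambda_0t_0\,\Pi\sum_ip_ik_i^\alpha.
\]
Therefore $\Pi$ is a supermartingale until it exceeds $n$, and this has probability at most $C/n$. To conclude, use $\xi_0\sum u(k_i)\le\Pi$.
\end{proof}

\subsection*{The Vapour}
A cluster is \emph{marked} when it is created with size greater than $n$. The result of a coagulation involving a marked cluster is marked, and so is the largest fragment of a marked cluster. The unmarked clusters form the \emph{vapour}; their sizes are at most $n$. We use the following notation.
\begin{itemize}
\item $y(t)$ is the vector of concentrations of the vapour.
\item $M^\sharp(t)$ is the total mass of the marked clusters.
\item $Z(t)$ is the number of marks created up to time $t$, inherited marks excluded.
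\end{itemize}
There are at most $Z$ marked clusters, and $Z=0$ before $T_n$. If $Z\le V^{1-\kappa}$ for some $\kappa>0$, then H\"older's inequality gives
\begin{equation}\label{marked}
\sum_{i\text{ marked}}k_i^\alpha\le CV^{1-\kappa(1-\alpha)}.
\end{equation}

Let $\ell=\lceil(B_1\log n)^{1/\beta}\rceil$. The constant $B_1$ is taken so large that, for $\eps'\le\eps$,
\[
\sum_{j>\ell/2}\big(|c_j^{\eps'}|e^{\tau_1j^\beta}+e^{-\tau_0j^\beta}\big)\le n^{-30}.
\]
Then choose a constant $B$ with $n^{-B}e^{\tau_1\ell^\beta}\le n^{-30}$. Neither $B_1$ nor $B$ depends on $d$. We say that the vapour is \emph{good} if
\[
\eps':=\eps-M^\sharp/V\ge0\quad\text{and}\quad\|y-c^{\eps'}\|_1\le n^{-B}.
\]
In this case $\tilde y=y\one_{\{j\le\ell\}}$ satisfies~\eqref{close}, even after a change of $1/V$ in one of its first $\ell$ coordinates. Moreover
\begin{equation}\label{tail}
\sum_{j>\ell/2}y_je^{\tau_1(j\wedge\ell)^\beta}\le2n^{-30}.
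\end{equation}

\begin{prop}\label{PropVap}
Let $d$ be large, $\kappa>0$ fixed, and $A_0$ large. W.h.p., the vapour is good at every time $t\in[t_0,e^n]$ such that $Z\le V^{1-\kappa}$ and $M^\sharp\le\eps V$ on $[0,t]$.
\end{prop}
\begin{proof}
See Appendix.
\end{proof}

\subsection*{Sets of Rare Clusters}
A cluster of the vapour is \emph{small} if its size is at most $\ell$, and \emph{large} otherwise. Let $\cI$ consist of the singletons of the vapour and of the sets of at least $2$ and at most $n$ large clusters. For $I\in\cI$, let $M_I\le n^2$ be its total mass. Put $\xi=n^{10}/V$ and, for fixed $s\in(0,1]$,
\[
W_s(I)=\xi^{|I|-1}h_+(M_I)^{s-1/n}\Big(\sum_{i\in I}h_+(k_i)\Big)^{1/n},
\]
\[
W_s^\circ=\sum_{I\in\cI}W_s(I),\qquad W_s=W_s^\circ+h_+(n)^sZ.
\]
A singleton has weight $h_+(k)^s$. Since $1\le h_+\le e^{Cn^\beta}$, we have in general
\begin{equation}\label{equiv}
W_s(I)\asymp\xi^{|I|-1}h_+(M_I)^s.
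\end{equation}
The factor with exponent $1/n$ serves only to make the drift strictly negative when $M_I>n$.

Fix $s_0\in(0,1)$ such that $Cs_0\le\tau_0/2$, for the constant $C$ of~\eqref{h4}. Put $\kappa=s_0/2$.

\begin{prop}\label{PropW}
Suppose that the vapour is good, and that either $s=1$ and $Z=0$, or $s=s_0$ and $Z\le V^{1-\kappa}$. Then
\[
\Omega W_s\le CV-c\sum_{i\text{ in the vapour}}\varpi(k_i)h_+(k_i)^{s-1}-cn^{-5}W_s^\circ.
\]
\end{prop}
\begin{proof}
A set may leave $\cI$, because a member is absorbed, becomes small or is marked. Its weight then drops to $0$, which is below the bounds used here. When a coagulation in the vapour creates a mark, the new term $h_+(n)^s$ is at most the value of $h_+^s$ at the new size. We go through the five kinds of positive contributions.

\smallskip
\emph{1. A member of $I$ absorbs a small cluster or loses mass.} For a member of size $k$, these moves have generator $L_k^{\tilde y}$, up to a correction $1/V$ in $\tilde y_k$. The function $(x,x')\mapsto x^{s-1/n}x'^{1/n}$ is concave and increasing. If all members have size at least $R_0$, the contribution to the drift of $W_s(I)$ is therefore at most
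\[
W_s(I)\sum_{i\in I}\Big[\Big(s-\frac1n\Big)\frac{L_{k_i}^{\tilde y}h_+(M_I)}{h_+(M_I)}+\frac1n\,\frac{L^{\tilde y}h_+(k_i)}{\sum_{i'\in I}h_+(k_{i'})}\Big].
\]
By Lemma~\ref{LemH}(i), this is at most $-cn^{-5}W_s(I)$. For a singleton of size $k\ge R_0$, it is at most $-c\varpi(k)h_+(k)^{s-1}\le-ck^{-4}h_+(k)^s$. Singletons of size less than $R_0$ contribute at most $CV$ in total. It remains to show that the other contributions are absorbed by these.

\smallskip
\emph{2. Two small clusters, of sizes $j$ and $j'$, form a large one.} This adds a member to sets $I$ of large clusters. By~\eqref{equiv} and two applications of~\eqref{h3}, the new set has weight at most $C\xi e^{\tau_1(j^\beta+j'^\beta)}W_s(I)$. One of $j,j'$ exceeds $\ell/2$. By~\eqref{tail}, the contribution is at most $C\xi V\ell n^{-30}W_s^\circ\le n^{-19}W_s^\circ$.

\smallskip
\emph{3. A large cluster $i$ absorbs a large cluster $i'$.} The rate is at most $Cn/V$ for each pair. Only the sets $I$ with $i\in I$ and $i'\notin I$ can gain weight. If $|I|<n$, the new weight is at most $C\xi^{-1}W_s(I\cup\{i'\})$. Each set of $\cI$ arises in this way from at most $n^2$ pairs $(i,i')$. The contribution is thus at most $Cn^3(\xi V)^{-1}W_s^\circ=Cn^{-7}W_s^\circ$.

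If $|I|=n$, then $M_I\ge n$, and the new weight is at most $CW_s(I)$ by~\eqref{h1}. By~\eqref{tail}, these sets contribute at most $Cn^{-28}W_s^\circ$.

\smallskip
\emph{4. Secondary fragments of a cluster $i$ of the vapour, of size $k$.} By Lemma~\ref{LemH}(iii), the new singletons contribute at most $Ck^{-10}h_+(k)^s$.

Any other new set containing a secondary fragment requires a loss $j>\ell$, which has rate at most $Cn^{-29}$. Such a set is $(I\setminus\{i\})\cup I'$, where $i\in I\in\cI$ and $I'$ is a non-empty set of fragments. Its mass is at most $M_I$, so its weight is at most $C\xi^{|I'|-1}W_s(I)$. Moreover $\sum_{I'}\xi^{|I'|-1}\le n(1+\xi)^n\le2n$. Summing over $i\in I$, we get at most $Cn^{-27}W_s^\circ$.

\smallskip
\emph{5. A marked cluster loses mass $j\le V^{1/10}$.} Here $s=s_0$. There are at most $j$ secondary fragments, and $\sum_{I'}\xi^{|I'|}\le2j\xi$ over their non-empty subsets $I'$. By~\eqref{h4}, the new sets and new marks have total weight at most $Cje^{\tau_0j^\beta/2}(1+\xi W_s^\circ)$. By A-1 and~\eqref{marked}, the contribution is at most
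\[
CV+Cn^{10}V^{-\kappa(1-\alpha)}W_s^\circ\le CV+n^{-7}W_s^\circ.
\]
The other transitions involving marked clusters do not increase $W_s$.
\end{proof}

\begin{theorem}\label{ThFirst}
Under Assumptions~A, \eqref{init} and~\eqref{regime}, the variable $VJ(\eps)T_n$ converges in distribution to $E_1$. Moreover, w.h.p.\ $W_1(T_n)\le nh_\infty$.
\end{theorem}
\begin{proof}
Put $\Theta=h_\infty/(C_*V)\sim1/(VJ)$. By~\eqref{regime}, $\Theta$ exceeds every power of $n$, and $\Theta\le e^{Cn^\beta}$.

\smallskip
\emph{The state at time $t_0$.} W.h.p.\ the conclusion of Lemma~\ref{LemShort} holds and the vapour is good at time $t_0$. By~\eqref{tail} and the Cauchy--Schwarz inequality, $\xi\sum_{i\text{ large}}e^{\lambda_0k_i/4}\le1$. Therefore
\[
\sum_{I\in\cI}\xi^{|I|-1}e^{\lambda_0M_I/4}\le nV+\xi^{-1}\prod_{i\text{ large}}\big(1+\xi e^{\lambda_0k_i/4}\big)\le CnV.
\]
With $M_0=\lceil n^{1-\gamma/4}\rceil$, we have $h_+(M)\le h_+(M_0)+2h_\infty e^{\lambda_0(M-M_0)/4}$ for all $M$. Also $\log h_+(M_0)=o(n^\beta)$ and $\lambda_0M_0/n^\beta\to\infty$. By~\eqref{regime}, it follows that $W_1(t_0)=o(h_\infty)$. We condition on this event and move the origin of time to $t_0=o(\Theta)$.

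\smallskip
\emph{Occupation estimates.} Let $S$ be the minimum of $T_n$ and of the first time when the vapour is not good. By Proposition~\ref{PropVap}, $\P(S<T_n\wedge t\Theta)\to0$ for each $t$. Put $\cO=\sum_i\varpi(k_i)$. Proposition~\ref{PropW} and Dynkin's formula give
\begin{equation}\label{occ}
\E\int_0^{S\wedge t\Theta}\big(\cO+n^{-5}W_1^\circ\big)\,du\le C(1+t)h_\infty.
\end{equation}
The maximal inequality for supermartingales gives
\begin{equation}\label{maxW}
\P\Big(\sup_{u\le S\wedge t\Theta}W_1(u)>nh_\infty\Big)\le C(1+t)/n.
\end{equation}

\smallskip
\emph{The approximate eigenfunction.} Let $Y=\prod_i(1-h(k_i)/h_\infty)\in[0,1]$, the product being over all clusters. Fix a large integer $R$. We compute $h_\infty\Omega Y$ before time $S$, by sorting the transitions according to their leader.

Transitions with a leader of size at most $R$ involve only sizes at most $2R$. For these, the increment of $h_\infty Y$ is $-Y$ times the increment of $\sum_ih(k_i)$, up to $O(1/h_\infty)$. On bounded sizes, $y\to c^*$ and $h$ converges to its value at $\eps=0$. These transitions therefore contribute
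\[
-VY\sum_{k\le R}c_k^*\,\cR h(k)+o(V).
\]

Next let the leader $i$ have size $k>R$, and absorb a small cluster or lose mass. Let $k'$ be its new size, and $Y^{(i)}$ the product over the other clusters before the transition. The increment of $h_\infty Y$ is $-Y^{(i)}(h(k')-h(k))$, up to an error. This error is at most the sum of $h$ over the absorbed cluster or over the secondary fragments. The factor $Y^{(i)}$ does not depend on the transition. By Lemma~\ref{LemH}(ii) and (iii), the contribution of $i$ has modulus at most
\[
Ck^{\alpha-1-\gamma}g(k)\le CR^{-\gamma/2}\varpi(k).
\]

Finally, a merger of two large clusters $i,i'$ changes $h_\infty Y$ by at most $3h(k_i+k_{i'})\le C\xi^{-1}W_1(\{i,i'\})$. These mergers contribute at most $Cn^{-9}W_1^\circ$ in modulus. By Proposition~\ref{PropC}, altogether
\[
|h_\infty\Omega Y+C_*VY|\le(\iota_R+o(1))V+CR^{-\gamma/2}\cO+Cn^{-9}W_1^\circ,
\]
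where $\iota_R\to0$ as $R\to\infty$.

\smallskip
\emph{Conclusion.} We have $Y(0)\ge1-W_1(0)/h_\infty\to1$, and $Y(T_n)\le1-h(n)/h_\infty\to0$. Put $u(t)=\E[Y(t\Theta);S>t\Theta]$. Apply Dynkin's formula and~\eqref{occ}, let $\eps\to0$, and then let $R\to\infty$. Locally uniformly in $t$,
\[
u(t)=1-\int_0^tu(t')\,dt'+o(1).
\]
By Gr\"onwall's lemma, $u(t)\to e^{-t}$. Before $S$ we have $0\le1-Y\le W_1^\circ/h_\infty$. So~\eqref{occ} gives
\[
0\le\int_0^t\big(\P(S>t'\Theta)-u(t')\big)\,dt'\le C(1+t)n^5/\Theta\to0.
\]
Since $\P(S>t\Theta)$ is monotone in $t$, it converges to $e^{-t}$. The same holds for $T_n$. The last assertion now follows from~\eqref{maxW}.
\end{proof}

\section{Asymptotic Behaviour of the Lag Time}\label{SecLag}
After $T_n$, the growing clusters deplete the vapour and emit fragments into it. We first check that few clusters are marked, so that the vapour remains good. Let $S'$ be the first time from $T_n$ on when $Z>V^{1-\kappa}$, or $M^\sharp>\eps V$, or the vapour is not good.

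\begin{lemma}\label{LemFew}
W.h.p., $S'>T_n+n^5$ and $M^\sharp\le n^{-B}V$ on $[T_n,T_n+n^5]$. If $V\le J^{-1/A_0}$, then w.h.p.\ also $Z(S'\wedge(T_n+V^3))\le V^{1-\kappa}$.
\end{lemma}
\begin{proof}
W.h.p.\ the vapour is good just before $T_n$. By~\eqref{tail}, we then have $\sum_{I\in\cI}\xi^{|I|-1}\le CV$ at time $T_n$. Let $s=s_0=2\kappa$. By~\eqref{equiv}, H\"older's inequality and Theorem~\ref{ThFirst}, w.h.p.
\[
W_s(T_n)\le CW_1(T_n)^sV^{1-s}\le Cnh_\infty^sV^{1-s}.
\]
We condition on this event. By Proposition~\ref{PropW} and Markov's inequality, for $t>0$,
\[
\P\big(Z(S'\wedge(T_n+t))>V^{1-\kappa}\big)\le C\big(nV^{-\kappa}+tV^\kappa h_\infty^{-2\kappa}\big).
\]
This tends to $0$ for $t=n^5$, because $V\le h_\infty$. It also tends to $0$ for $t=V^3$ if $V\le J^{-1/A_0}$.

Each mark created by a coagulation adds at most $2n$ to $M^\sharp$. By~\eqref{marked}, the marked clusters take mass from the vapour at mean rate at most $CnV^{1-\kappa(1-\alpha)}$ before $S'$. So w.h.p.
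\[
M^\sharp\le n^7V^{1-\kappa(1-\alpha)}\le n^{-B}V\quad\text{up to time }S'\wedge(T_n+n^5).
\]
Proposition~\ref{PropVap} excludes the remaining way for $S'$ to occur.
\end{proof}

\begin{theorem}[Limit Law of the Lag Time]\label{ThLag}
Under Assumptions~A, there are constants $r_0>0$ and $A_0$ with the following property. Suppose that~\eqref{init} holds, and that~\eqref{regime} holds for some $\eta>0$. Then, for the convergence in distribution,
\[
\lim VJ(\eps)\,T=E_1.
\]
If in addition $V\le J(\eps)^{-1/A_0}$, then for every $\delta\in(0,1)$ we have $L_\delta/T\to1$ in probability, and
\[
\lim VJ(\eps)\,L_\delta=E_1.
\]
\end{theorem}
\begin{proof}
We follow the first marked cluster, keeping the merged cluster after any coagulation and the largest piece after a fragmentation. Let $k$ be its size, and put
\[
u=k-n_c,\qquad u_0=w(\log n)^{1/4},\qquad\phi(k)=\frac1{\max(u,u_0/2)}.
\]
Since $\phi$ is non-increasing, we may ignore all coagulations except those with clusters of the vapour of size at most $k^{\gamma/2}$. If $u\ge u_0$ and $|j|\le k^{\gamma/2}$, then $|j|\le u/2$, and so
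\[
\phi(k+j)-\phi(k)\le-j/u^2+2j^2/u^3.
\]
Larger losses have rate $O(k^{-\infty})$. Hence, when $u\ge u_0$ and the vapour is good,
\begin{equation}\label{grow}
\Omega\phi\le-\frac{k^\alpha}{u^2}\Big(H_{\eps'}(k,0)-Cn^{-B}-\frac Cu\Big)+O(k^{-\infty}).
\end{equation}

\smallskip
\emph{Growth to size $n^2$.} By Lemma~\ref{LemFew}, we may stop the process when $S'$ occurs or when $\eps-\eps'>n^{-B}$. For $u\ge u_0$ we have
\[
H_\eps(k,0)\ge c\min(u,n_c)/w^2.
\]
This follows from~\eqref{theta} when $k\le(3/2)^{1/\gamma}n_c$, and from~\eqref{drift} beyond this size. Since $u_0/w\to\infty$, Relation~\eqref{grow} gives $\Omega\phi\le-c/(wu^2)$.

At time $T_n$ we have $\phi\le1/(n-n_c)$. By optional stopping, the probability that $u$ falls below $u_0$ before $k$ reaches $n^2$ is at most $u_0/(n-n_c)\to0$. The mean duration of this stage is at most $Cn^4$. So w.h.p.\ $k$ reaches $n^2$ before $T_n+n^5$. Thus $T_n\le T\le T_n+n^5$ w.h.p., and the first assertion follows from Theorem~\ref{ThFirst}.

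\smallskip
\emph{Condensation.} Assume that $V\le J^{-1/A_0}$, and fix $\delta'\in(\delta,1)$. Continue until $S'$, or until $M^\sharp>\delta'\eps V$, or until $k<n^{3/2}$. During this stage $\eps'\ge(1-\delta')\eps$, so $H_{\eps'}(k,0)\ge c\eps$ by~\eqref{drift}. By~\eqref{grow}, $\Omega\phi\le-c\eps/N^2$.

The stage starts with $\phi\le2/n^2$. Its mean duration is therefore at most $CV^2$, and it ends with $k<n^{3/2}$ with probability at most $Cn^{-1/2}$. By Lemma~\ref{LemFew} and Proposition~\ref{PropVap}, w.h.p.\ it ends before $T_n+V^3$, with $M^\sharp>\delta'\eps V$ and $Z\le V^{1-\kappa}$. The marked clusters smaller than $n_c$ then have mass at most $nV^{1-\kappa}=o(\eps V)$. Hence $L_\delta\le T_n+V^3$ w.h.p.

Conversely, w.h.p.\ no cluster has size $n_c$ or more before $t_0$. On $[t_0,T_n)$ the vapour is good w.h.p., so these clusters have mass at most $2n^{-B}V=o(\eps V)$. Hence $L_\delta\ge T_n$ w.h.p. Since $V^3\cdot VJ\to0$, the theorem is proved.
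\end{proof}

\appendix
\section{Proof of Proposition~\ref{PropVap}}
We show that $y$ is an approximate solution of the mean-field equation, and then apply two Lyapunov norms to it. We work on the time interval where $Z\le V^{1-\kappa}$ and $M^\sharp\le\eps V$.

\subsection*{Removing the Noise}
Let $\mathcal M_k$ be the martingale part of $y_k$, for $k\le n$. Its jumps are at most $2V^{-9/10}$, and the total jump rate of the system is at most $CV$. So its previsible increasing process grows at rate at most $CV^{-4/5}$.

Recall Bernstein's inequality~\cite{vdG}. If a martingale starts at $0$, has jumps bounded by $b$ and has previsible increasing process bounded by $a$, then its modulus ever exceeds $x$ with probability at most $2\exp(-x^2/(2(a+bx)))$. Take a union bound over coordinates and unit intervals. W.h.p., all increments of the $\mathcal M_k$ over times at most $1$ within $[0,e^n]$ are $O(V^{-1/4})$. We work on this event and on that of Lemma~\ref{LemShort}.

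The process
\[
\bar y(t)=y(t)-\int_0^te^{-(t-u)}\,d\mathcal M(u)
\]
is absolutely continuous, and $\bar y_k-y_k=O(V^{-1/4})$. The drift of $y_k$ differs from $G(y)_k$ for two reasons: a cluster does not merge with itself, and marked clusters absorb and emit clusters of the vapour. By~\eqref{marked}, for $k\le n$,
\[
\dot{\bar y}_k=G(y)_k+O\big(n^2V^{-\kappa_1}\big),\qquad\kappa_1=\min\big(1/4,\kappa(1-\alpha)\big).
\]
Let $\rho_s+\bar\eps$ be the mass of $\bar y$. Put $f=\bar y-P_nc^{\bar\eps}$ and $x=c^{\eps'}$, with $\eps'=\eps-M^\sharp/V$. Then $f$ has zero mass and is supported in $[1,n]$. For given $p$ and $d$, and $A_0$ large, $\|y-x-f\|_{p+1}=O(\eps^{d+1})$.

Up to $O(\eps^{d+1})$, both $-d\bar\eps/dt$ and the difference between $P_nG(y)$ and $\dot{\bar y}$ are given by the outflow of mass. This outflow satisfies
\[
0\le\sum_{k>n}kG(y)_k\le C\sum_{k>n/2}k^2y_k\le Cn^{-1}\|f\|_3+O(\eps^{d+1}).
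\]
Since $G(y)=\cA_{y,x}(y-x)+G(x)$, we obtain
\begin{equation}\label{pseudo}
\dot f=P_n\cA_{y,x}f+e,\qquad\|e\|_p\le C\big(n^{-1}\|f\|_3+\eps^{d+1}\big).
\end{equation}
For a seminorm $U$ of Lemma~\ref{LemU} we have $U\circ P_n=U$ for large $n$. Hence
\begin{equation}\label{Upert}
[f,P_n\cA_{y,x}f]_U\le-\|f\|_1+\iota\|f\|_{26}+C_\iota\big(\|y-c^*\|_2+\eps\big)\|f\|_2.
\end{equation}

\subsection*{Relaxation on $[0,t_0]$}
Add a multiple of~\eqref{Upert}, with $\iota$ small, to~\eqref{poly} with $p=30$. This gives a norm $U_1=\|\cdot\|_{30}+C_1U\asymp\|\cdot\|_{30}$ and a radius $r_1>0$ such that, as long as $\|f\|_{30}\le r_1$,
\begin{equation}\label{U1}
\frac d{dt}U_1(f)\le-c\|f\|_{26}+C\eps U_1(f)+C\eps^{d+1}.
\end{equation}
Here we used $\|y-c^*\|_1\|f\|_{30}\le r_1\|f\|_1+C\eps\|f\|_{30}$. Since $\eps t_0\to0$, we get $U_1(f(t))\le2U_1(f(0))+o(1)$. We fix $r_0$ in~\eqref{init} so small that this implies $\|f\|_{30}<r_1$. The value of $r_0$ depends only on $U$ and on the constants in~\eqref{poly} and~\eqref{Upert}.

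Thus~\eqref{U1} holds on $[0,t_0]$, and $\int_0^{t_0}\|f\|_{26}\,dt\le C$. For $p\ge34$, Relations~\eqref{poly} and~\eqref{pseudo} give
\[
\frac d{dt}\|f\|_p\le C\big(\|f\|_3+\eps\big)\big(1+\|f\|_p\big).
\]
By~\eqref{init} and Gr\"onwall's lemma, $\|f\|_p\le C$ on $[0,t_0]$. H\"older's inequality then gives $\|f\|_{26}\ge cU_1(f)^{1+4/(p-30)}$. Inserting this into~\eqref{U1}, we find
\[
\|f(t_0)\|_{30}\le C\big(t_0^{-(p-30)/4}+\eps^{(d+1)/2}\big).
\]
We choose $p$ and $d$ so that this is at most $n^{-B-2}$, and so that $\eps^{d+1}\le n^{-B-6}$.

\subsection*{Stability after $t_0$}
The weight $k^{30}$ has positive drift near $n_c$, so we replace it by
\[
\omega=\zeta(h_+),\qquad\zeta(u)=(30/\beta+\log u)^{30/\beta}.
\]
The function $\zeta$ is increasing and concave on $[1,\infty)$. By~\eqref{h2} and~\eqref{h4}, $\omega(k)\asymp k^{30}$ for $k\le n$, and $\omega(k)\le Ck^{30}$ for all $k$.

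As long as $\|f\|_{30}\le n^{-B-1}$, the vapour is good. By Lemma~\ref{LemH}(i) and~\eqref{h2}, for $R_0\le k\le n$ we then have
\[
L^{\tilde y}\omega(k)\le\zeta'(h_+(k))\,L^{\tilde y}h_+(k)\le-ck^{30-\beta}\,\frac{\varpi(k)}{h_+(k)}\le-ck^{26}.
\]
By~\eqref{tail}, the absorption of large clusters adds at most $Cn^{-29}k^{30}$. So $L^y\omega(k)\le C-ck^{26}$ for $k\le n$. Also $E\omega(k)\le Ck$, and the projection $P_n$ costs at most $C\|\cA_{y,x}f\|_1\le C\|f\|_2$. Relation~\eqref{kato} yields
\[
[f,P_n\cA_{y,x}f]_\omega\le-c\|f\|_{26}+C\|f\|_1.
\]
Adding a multiple of~\eqref{Upert} as before, we get a norm $U_2\asymp\|\cdot\|_{30}$ on zero-mass vectors supported in $[1,n]$ such that
\[
\frac d{dt}U_2(f)\le-c\|f\|_{26}+C\eps^{d+1}\le-cn^{-4}U_2(f)+C\eps^{d+1}.
\]
Hence $U_2(f)\le Cn^{-B-2}$ at all later times. The condition $\|f\|_{30}\le n^{-B-1}$ is never violated, and the vapour stays good. \qed

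\section{Proof of Proposition~\ref{PropEx}}
\subsection*{Reversible Systems}
For $j\le k/2$ we have $k^\beta-(k-j)^\beta\le\beta j^\beta$. Therefore $c_j^*c_{k-j}^*/c_k^*\le Cj^Ce^{-\gamma\sigma j^\beta}$, which gives A-1. For $j<k/2$,
\[
b(k,j)=a(k-j,j)(1-j/k)^\alpha c_j^*c_{k-j}^*/c_k^*.
\]
Taking differences in $k$ gives A-2, with $b_j=a_jc_j^*$ and $b_j'=(a_j'+\beta\sigma ja_j)c_j^*$. So A-3 holds, with $D=\sum j^2a_jc_j^*$ and $q=\beta\sigma D$.

If $f\in\cE$, then $\sum k^p|f_k|^2/c_k^*<\infty$ for every $p$. With $\phi=f/c^*$, detailed balance gives
\[
\croc{\cA f,\overline\phi}=-\frac12\sum_{i,j}K(i,j)c_i^*c_j^*\,|\phi(i+j)-\phi(i)-\phi(j)|^2.
\]
If $\cA f=\lambda f$ with $\re\lambda\ge0$, this forces $\phi(k)=k\phi(1)$. When the mass is zero, $f=0$. Finally $\chi_k=kc_k^*/\sum j^2c_j^*$, so $v>0$.

\subsection*{Slow Dimerization}
Write $\kappa_2=K(1,1)$ and $D_0=(a_1z+\sum j^2b_j)/2$. Choose $\tau<\tau'<q_0/(\beta D_0)$ with $\beta\tau'<\tau$. For small $r$, let $\mathcal C$ be the set of $y\ge0$ such that
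\[
\sum_{k\ge2}y_ke^{\tau k^\beta}\le r,\qquad\sum_jj(a_jy_j-b_j)=0.
\]
The second condition determines $y_1=z+O(r)$. On the coordinates $k\ge2$,
\[
G(y)=\cB_yy+\tfrac12\kappa_2y_1^2e_2.
\]
The matrix $\cB_y$ describes the absorption of smaller clusters, fragmentation, and the disappearance of a cluster absorbed by another one. Its off-diagonal entries are non-negative.

The computation~\eqref{weib} holds for $e^{\tau'k^\beta}$, uniformly in $y\in\mathcal C$. By~\eqref{sub}, $\croc{\cB_ye_k,\phi_0}\le-1+Crk^C$. Take $\phi=e^{\tau'k^\beta}\one_{\{k\ge2\}}+C_2\phi_0$, with $C_2$ large and then $r$ small. We get
\[
\croc{\cB_ye_k,\phi}\le-ck^{-2}e^{\tau'k^\beta}\qquad(k\ge2,\ y\in\mathcal C).
\]
The restriction of $\cB_y$ to $\{2,\dots,R\}$ satisfies the same inequality. So it is invertible, and minus its inverse has non-negative entries. For this restriction, the solution $y'\ge0$ of $\cB_yy'=-\frac12\kappa_2y_1^2e_2$ satisfies
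\[
\sum_{k\ge2}y_k'k^{-2}e^{\tau'k^\beta}\le C\kappa_2.
\]
For small $\kappa_2$, Brouwer's theorem gives a fixed point of $y\mapsto y'$ among the elements of $\mathcal C$ supported in $[1,R]$. Letting $R\to\infty$ along a subsequence, we obtain $c^*\in\mathcal C$ with $G(c^*)_k=0$ for $k\ge2$. By conservation of mass this also holds for $k=1$. All $c_k^*$ are positive, since $K(k,1)>0$. Moreover $\|c^*-ze_1\|_p=O(\kappa_2)$ for every $p$. This proves A-3.

For $\kappa_2=0$, the state $ze_1$ satisfies A-3 except for the condition on its support, which is not used in Lemmas~\ref{LemReg} and~\ref{LemU}. Its linearization $\cA^0$ acts as $\cB_{ze_1}$ on the coordinates $k\ge2$. If $f\in\cE$ is an eigenvector with $\re\lambda\ge0$, then~\eqref{sub} gives
\[
0\le\re\lambda\,\croc{|f|,\phi_0}\le-\sum_{k\ge2}|f_k|.
\]
So $f=0$ if its mass is zero, and Lemma~\ref{LemU} applies to $\cA^0$.

We have $\|(\cA-\cA^0)f\|_1\le C\kappa_2\|f\|_2$. The same seminorm $U$ therefore works for $\cA$ when $\kappa_2$ is small, with $2\iota$ in place of $\iota$. The constants in~\eqref{poly} are uniform in $\kappa_2$. Hence, for $f$ of zero mass,
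\[
[f,\cA f]_{U_1}\le-c\|f\|_{26},
\]
with $c$ and $U_1$ independent of $\kappa_2$. This gives the spectral part of A-4. Applied to $f=\chi-e_1$, it gives $\|\chi-e_1\|_{26}\le C\|\cA e_1\|_{30}=O(\kappa_2)$. Thus $v=a_1+O(\kappa_2)>0$. It also shows that $r_0$ can be chosen independently of $\kappa_2$. Since $\|(N/V)e_1-c^*\|_{30}\le C\kappa_2+\eps$, the state with monomers only satisfies~\eqref{init}. \qed

\medskip
We finally check the two sufficient conditions given for~\eqref{sub}. For $\phi=k^2\one_{\{k\ge2\}}$, its left-hand side is at most $-ck^{1+\alpha-\gamma}$ for large $k$. Every fragmentation decreases the sum of $\phi$ over the clusters strictly. So it suffices to speed up fragmentation at finitely many sizes. If only monomers are detached, the size of a cluster is a Markov chain absorbed at $1$. One then adds to $\phi$ a large multiple of the mean time spent by this chain in $[2,R]$, for large $R$. This is a bounded function of the starting point.

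\end{document}
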